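\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Proof of the trimer gap in Fermi gases with unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the attractive Hubbard chain with spin-dependent tunneling. For large mass asymmetry and attraction close to the tunneling rate of the light atoms, we prove that a trimer gap is open in the thermodynamic limit at every sufficiently low density $n_\up=n_\down/2>0$. Pair and single-particle correlations then decay exponentially. We also express the dilute limit of the gap through few-body energies. In our regime it is less than $35\%$ of the trimer binding energy, with which it had been identified.
\end{abstract}

\maketitle

Cold fermions of unequal masses can bind into objects larger than pairs. In one dimension a light atom binds two heavy ones, and further heavy atoms attach as the mass ratio grows \cite{Kartavtsev,Tononi}. A basic question is whether such molecules keep their identity at finite density. For atoms in a spin-dependent optical lattice \cite{Mandel}, it can be posed in the asymmetric Hubbard model
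\begin{equation}
H=\sum_{x\sigma}t_\sigma\big(2\hat n_{x\sigma}-c^\dagger_{x\sigma}c_{x+1,\sigma}-h.c.\big)+U\sum_x\hat n_{x\up}\hat n_{x\down}.
\label{H}
\end{equation}
We take open chains, $U<0$, $t_\up=1$ and $t_\down=t\in[0,1]$.

Orso, Burovski and Jolicoeur \cite{OBJ} found by DMRG that this model has a gapped phase of $\up\down\down$ trimers at low commensurate densities. Bosonization \cite{BOJ,Roux} and later simulations \cite{Roux,Dalmonte} support their picture. At $t=0$ Eq.~\eqref{H} is the Falicov-Kimball model, where molecules of heavy atoms have been studied by low-density and weak-coupling expansions \cite{GLM,FGM} and numerically \cite{GUJ}. To our knowledge the dilute trimer phase has not been proved to exist for any $t$ and $U$. A recent Peierls argument \cite{Mott} establishes the charge and spin gaps of the ordinary Hubbard model at large $|U|$, even when other modes are gapless. Those gaps are already present without tunneling, whereas a trimer is held together by tunneling.

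Two questions therefore remain. Do trimers win against clusters of every size? If so, does their gap survive in a gas with gapless density fluctuations? This Letter answers both in an open range of parameters.

Let $\mathcal E(n_\up,n_\down)$ be the ground state energy per site, a convex function. The thermodynamic form of the trimer gap of Ref.~\cite{OBJ} is the jump of the chemical potential of the heavy atoms,
\begin{equation}
\Delta_\mathrm{tr}(n)=\Big(\frac{\partial^+\mathcal E}{\partial n_\down}-\frac{\partial^-\mathcal E}{\partial n_\down}\Big)(n,2n).
\end{equation}
We write $Q=N_\down-2N_\up$ and $K=H-\mu_\up N_\up-\mu_\down N_\down$, and call $E_0$ the lowest eigenvalue of $K$. We prove that there are $\delta_0,n_0,\Delta_0>0$ such that the following holds for $0\le t\le\delta_0$, $|U+1|\le\delta_0$ and $0<n\le n_0$.

(i) $\Delta_\mathrm{tr}(n)\ge\Delta_0$.

(ii) There are chemical potentials for which $(n,2n)$ are equilibrium densities and $K\ge E_0+\Delta_0|Q|/2$ on every chain. In all ground states of this $K$, pair and single-particle correlations decay exponentially, uniformly in the size of the chain.

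(iii) As $(t,U,n)\to(0,-1,0)$, the gap tends to the few-body quantity $\Gamma$ of Eq.~\eqref{Gamma}, and $0<\Gamma<0.092$. The trimer binding energy tends instead to $5/2-\sqrt5\simeq0.264$.

\noindent\textit{Few-body problem.---} We begin at $t=0$, $U=-1$, with $N$ heavy atoms at arbitrary fixed sites of the infinite lattice. A light atom has the Hamiltonian $2-J$, where $(J\psi)_x=\psi_{x-1}+\psi_{x+1}+w_x\psi_x$ and $w_x\in\{0,1\}$ marks the heavy atoms. Let $2+e_1\ge2+e_2\ge\dots$ be the eigenvalues of $J$ above $2$, and put $S=\sum_je_j$.

We call a maximal run of heavy atoms a block. A block of one atom is a \textsl{monomer} and a block of two is a \textsl{domino}. Alone, they bind one light atom with energies $e_*=\sqrt5-2$ and $1/2$, respectively. The filled domino is the trimer. Let $M_R$ count the dominoes with at least $R$ empty sites on both sides. We show that for each $R\ge1$ there is $c_R>0$ such that every configuration obeys
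\begin{equation}
N/4-S\ge c_R\,(N-2M_R).
\label{main}
\end{equation}
This is a Lieb-Thirring inequality which the trimer saturates. The sharp continuum inequality for the sum of eigenvalues was proved recently \cite{RS}; our proof, in four steps, does not use it.

\textsl{(a) Long blocks.} Delete three consecutive occupied sites and join their neighbors $a$ and $b$, denoting the new configuration by a prime. We claim that
\begin{equation}
S-S'<0.746 .
\label{triple}
\end{equation}
It suffices to prove a uniform bound on a long finite chain. Put $Y=J-1$, whose spectrum lies in $[-3,2]$. Let $\mathcal N(y)$ count its eigenvalues above $y$, and define
\[
\xi(y)=\mathcal N(y)-\mathcal N'(y)-\mathbf 1_{y<1}-\mathbf 1_{y<-1},
\]
so that $S-S'=\int_1^2\xi\,dy$.

The three sites alone have eigenvalues $0,\pm\sqrt2$. Eliminating them from $Y-y$ gives $Y'-y$ plus a matrix on $a,b$ with eigenvalues
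\[
\frac{(2\mp y)(y\pm1)}{y^2-2},\qquad\frac{1\pm y}{y}.
\]
The two signs correspond to the two gauge-equivalent signs of the bond $ab$ in $Y'$. A positive eigenvalue of this matrix can raise the count by at most one, and a negative one can lower it by at most one. Using both signs gives $0\le\xi\le1$ on $(-2,2)$ and $0\le\xi\le2$ on $(-3,-2)$.

Counting closed walks gives
\[
\Tr Y^k-\Tr Y'^k=3,\ 0,\ 6,\ 0,\ 18-4\chi,\ 10\chi
\]
for $k=0,\dots,5$, where $\chi=(1-w_a)(1-w_b)$. For $\chi=0$ these are the power sums of $0,\pm\sqrt3$. We now follow the classical treatment of the Markov moment problem \cite{Krein}. Let $\xi_0$ be the indicator function of $(-3,-\sqrt3)\cup(-1,0)\cup(1,\sqrt3)$, and set
\[
g(y)=\frac{y(y+1)(y+\sqrt3)(y+3)}{36+24\sqrt3},\qquad g(\sqrt3)=1.
\]
If $G'=g$, then $\int_{-3}^2g\xi$ equals $\Tr G(Y)-\Tr G(Y')-G(1)-G(-1)-G(-3)$. The traces above thus give
\[
\int_{-3}^2g\,(\xi-\xi_0)\,dy=-\frac{(2+\sqrt3)\chi}{36+24\sqrt3}\le0 .
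\]
The function $\mathbf 1_{y>1}-g$ is positive where $\xi_0=1$ and negative where $\xi_0=0$. Its product with $\xi-\xi_0$ is therefore nonpositive on $(-2,2)$, and at most $|g|$ on $(-3,-2)$. Hence
\[
S-S'\le\sqrt3-1+\frac{19/5-19\sqrt3/12}{36+24\sqrt3}=0.7456\ldots,
\]
which proves Eq.~\eqref{triple}.

Restoring the three sites raises $N/4-S$ by at least $0.004$. It spoils at most two isolated dominoes, so it raises $N-2M_R$ by at most $7$. By induction it is enough to prove Eq.~\eqref{main} when all blocks are monomers or dominoes.

\textsl{(b) One site per block.} For such configurations $J\le1+\sqrt3$. Indeed, the positive function equal to $1$ on heavy atoms and $\sqrt3-1$ elsewhere satisfies $J\psi\le(1+\sqrt3)\psi$. For $2<E\le1+\sqrt3$ we write $E=z+1/z$ and $s=1/z-z$, with $0.435<z<1$.

The number of levels above $E$ is the number of negative squares of $\langle\psi,(E-J)\psi\rangle$. The potential and the inner bond of a domino contribute
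\[
-(\psi_x+\psi_{x+1})^2=\min_\phi\,[\phi^2-2\phi(\psi_x+\psi_{x+1})].
\]
We may thus replace the domino by two empty sites with an auxiliary site $\phi$ between them. Call this site, or the site of a monomer, a node. Consecutive nodes form a link of length $\ell$. We have $\ell\ge2$, $3$ or $4$ when none, one or both of the nodes are dominoes.

The form is positive on the other sites. Eliminating them leaves
\[
\sum_id_i\phi_i^2-\frac12\sum_{\rm links}\big[\lambda_+(\phi_i+\phi_j)^2-\lambda_-(\phi_i-\phi_j)^2\big],
\]
where $\lambda_\pm=sz^\ell/(1\pm z^\ell)$. Here $d=s-1$ for a monomer and $d=1-2z$ for a domino. We rescale $\phi_i=\sqrt{Z_i}\,a_i$, using for the two kinds of node
\[
Z_\mathrm{m}=\frac{\gamma-z}{\gamma+z},\qquad Z_\mathrm{d}=\frac{2-z}{2z},\qquad\gamma=\frac{1+\sqrt5}2 .
\]
Then $d_iZ_i$ equals $E-2-e_*$ or $E-2-1/2$. Put $\Lambda_\pm=\sqrt{Z_iZ_j}\,\lambda_\pm$. The term subtracted for a link is at most $2\tau a_ia_j$ whenever $\Lambda_+\le\tau\le\Lambda_-$. For nodes of the same kind it equals $\frac12[\Lambda_+(a_i+a_j)^2-\Lambda_-(a_i-a_j)^2]$.

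\textsl{(c) The links.} We bound each link on $0.435\le z\le1$ by a form with constant diagonal and with a coupling $\tau\ge0$ that is nondecreasing in $z$. With $z=e^{-k}$,
\[
z\partial_z\ln\lambda_-=\tfrac\ell2+\tfrac\ell2\coth\tfrac{\ell k}2-\coth k\ge\tfrac\ell2 .
\]
Moreover $-z\partial_z\ln Z$ equals $2\gamma z/(\gamma^2-z^2)$ or $2/(2-z)$. Both are at most $2$, and at most $3/2$ for $z\le2/3$. So $\Lambda_-$ is nondecreasing in $z$ if $\ell\ge4$. If $\ell=3$ it is nondecreasing up to $z=2/3$, and beyond that point it stays above $\sqrt{2/3}\,\Lambda_-(2/3)$. This lower bound exceeds $0.119$ for two monomers and $0.184$ for a monomer and a domino. There are three cases.

For two dominoes, $\Lambda_+\le(1-z/2)z^2(1-z^2)<1/4$. Hence
\[
\nu_\ell=\tfrac12\min_z\,[\min(\Lambda_-,\tfrac14)-\Lambda_+]>0 .
\]
The link is at most $2\tau a_ia_j-\nu_\ell(a_i^2+a_j^2)$, with $\tau=\min(\Lambda_-,\frac14)-\nu_\ell$.

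For a link with $\ell\ge3$ that contains a monomer,
\[
\Lambda_+\le\sqrt{Z_iZ_j}\,\frac{z^2(1-z)}{1-z+z^2}\le\frac z3\sqrt{Z_iZ_j}.
\]
The function $zZ_\mathrm{m}$ has maximum $\gamma(3-2\sqrt2)<0.2777$, and is below $0.264$ for $z\le1/2$. Since $zZ_\mathrm{d}=1-z/2$, treating $z\le1/2$ and $z\ge1/2$ separately gives $z^2Z_\mathrm{m}Z_\mathrm{d}<0.2083$. Set $r=0.0926$. Then $\Lambda_+\le r$ for two monomers, and $\Lambda_+\le\sqrt r/2<0.153$ for a monomer and a domino. We take $\tau=\min(\Lambda_-,r)$ and $\tau=\min(\Lambda_-,\sqrt r/2)$, respectively. Both are nondecreasing by the estimates on $\Lambda_-$.

For two monomers with $\ell=2$,
\[
\Lambda_-=zZ_\mathrm{m}=e_*+\frac{(1-z)(z-\gamma^{-2})}{\gamma+z}\ge e_* .
\]
Also $\Lambda_+=zZ_\mathrm{m}(1-z^2)/(1+z^2)$ is decreasing, because $1-2\gamma z/(\gamma^2-z^2)-4z^2/(1-z^4)<0$ on our interval. Its value at $z=0.435$ is below $\beta=0.171$. The link is thus at most $\frac12[\beta(a_i+a_j)^2-e_*(a_i-a_j)^2]$.

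\textsl{(d) Summing the levels.} Add these link bounds to the node energies $e_*$ and $1/2$, and call the resulting tridiagonal matrix $B(E)$. Its eigenvalues $b_1\ge b_2\ge\dots$ satisfy $e_j\le b_j(2+e_j)$, by the counting in (b) and continuity.

We now use the monotonicity method of Ref.~\cite{HLT}. The sum $b_1+\dots+b_k$ is convex and even in each off-diagonal entry, so it is nonincreasing in $E$. Induction on $k$ gives $\sum_{j\le k}e_j\le\sum_{j\le k}b_j(2+e_k)$. Therefore $S\le\Tr B(2)_+$, where $+$ denotes the positive part.

The function $\Tr B_+$ is subadditive, so we may split $B(2)$ into pieces. Each domino gives $1/4$ of its diagonal entry to each side. Each maximal string of $m\ge1$ monomers joined by links with $\ell=2$ gives $r$ to each side. Every link with $\ell\ge3$ then becomes a positive semidefinite $2\times2$ matrix and contributes just its trace. In total we get $1/2$ per domino, $-2\nu_\ell$ per link between dominoes, and $C_m=2r+\Tr(A_m)_+$ per string, where $A_m$ is what remains on the string.

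We have $C_1=e_*$. The eigenvalues of $A_2$ are $e_*+\beta-r$ and $-r$, so $C_2=e_*+\beta+r<0.4997$. For $m\ge3$,
\[
A_m=(\tfrac{e_*}2-r)(a_1^2+a_m^2)+\sum_{i<m}\big[\tfrac\beta2(a_i+a_{i+1})^2+e_*a_ia_{i+1}\big].
\]
Put $\tau_*=(\beta+e_*)/2$. Two consecutive terms of the sum have the positive eigenvalues $\beta/2$ and $3\beta/4+(\beta^2/16+2\tau_*^2)^{1/2}$, which add to less than $0.505$. Three consecutive terms have the positive eigenvalues
\[
\tfrac34\beta\pm\tfrac12\tau_*+\big[\tfrac14(\tfrac\beta2\pm\tau_*)^2+\tau_*^2\big]^{1/2},
\]
which add to less than $0.72$. Writing $m-1=3j+2k$ with $k\le2$, we find
\[
C_m\le e_*+0.72j+0.505k\le m/4-0.0039-0.03j .
\]
In all cases $C_m\le m(1/4-10^{-4})$. With $N_\mathrm{m}$ monomers we have shown that
\[
N/4-S\ge10^{-4}N_\mathrm{m}+2\sum\nu_\ell .
\]
Finally, $N-2M_R$ is at most $5N_\mathrm{m}$ plus four times the number of links between dominoes with $\ell<R+3$. This proves Eq.~\eqref{main}.

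Let us restate the result in many-body terms. A domino and its two neighboring sites support a state with $\langle J\rangle=1+\sqrt2$, so at least $M_3$ levels have $e_j>0.4$. Taking $c_3\le0.2$, we obtain
\[
H+\tfrac14N_\down\ge c_3(N_\down-2M_3)+0.4\,(M_3-N_\up)_+\ge c_3Q_+ .
\]
With $\kappa=c_3/4$, the operator $K^0=H+N_\down/4-\kappa Q$ therefore satisfies $K^0\ge\kappa|Q|+\frac12(H+N_\down/4)$. These bounds also hold on any interval $I$, by the variational principle. There $M_R\le|I|/R+1$, and the total atom number $N_I$ obeys $N_I-3M_R\le\frac32(N_\down-2M_R)+\frac12|Q|$. Consequently, for each $\eta>0$ there is $c>0$ such that, for all $I$,
\begin{equation}
K^0_I\ge\kappa|Q_I|,\qquad K^0_I\ge c\,(N_I-\eta|I|-3).
\label{AB}
\end{equation}

\noindent\textit{Trimer gap.---} We next let the heavy atoms move and fill the lattice to a finite density. Let $K^0$ be any grand canonical Hamiltonian of the model that obeys Eq.~\eqref{AB}, and let $0<h<\kappa$. We show that there is $\delta>0$, independent of the length $L$ of the chain, such that
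\begin{equation}
K\ge E_0+h|Q|
\label{gap}
\end{equation}
whenever $t,U,\mu_\up,\mu_\down$ lie within $\delta$ of their values in $K^0$.

It is enough to prove that all ground states of such a $K$ have $Q=0$. Indeed, $K^0\pm hQ\ge(1-h/\kappa)K^0$ again obey Eq.~\eqref{AB}, with smaller constants. The same conclusion then applies to $K\pm hQ$ and gives $K\pm hQ\ge E_0$. As in Ref.~\cite{Mott} we use a Peierls argument in space-time, but here it is applied to a coarse-grained charge.

Set $T=200/\kappa$, $\epsilon=1/(2T)$ and $\eta=10^{-4}/T$, and take $c$ from Eq.~\eqref{AB}. Choose an integer $L_0\ge100$ so large that $\alpha=401/(cL_0)$ satisfies $\alpha\le1/2$ and $\alpha(3c+\epsilon+4)\le\epsilon$. Then choose $\delta$ so that $\|K_I-K_I^0\|\le\epsilon$ for $|I|\le4L_0$. If $L<L_0$ we are done, since $K\ge\kappa|Q|-\epsilon$ and $E_0\le0$.

Otherwise divide the chain into intervals $I_1,\dots,I_m$ with lengths in $[L_0,2L_0)$, and add $I_0=\{0\}$ and $I_{m+1}=\{L\}$. Let $Q_x$ be the value of $Q$ on the sites $1,\dots,x$, with $Q_0=0$. Define
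\[
X_j=\mathop{\rm mean}_{x\in I_j}Q_x,\qquad D_j=\mathop{\rm mean}_{x\in I_j,\,x'\in I_{j+1}}|Q_{x'}-Q_x| .
\]
Let $N_j$ count the atoms in the window formed by $I_j$, $I_{j+1}$ and the next site. The hopping term $V_x$ on the bond $(x,x+1)$ satisfies $\|V_x\|\le2$ and $\pm V_x\le\hat n_x+\hat n_{x+1}$, where $\hat n_x=\hat n_{x\up}+\hat n_{x\down}$.

Take any set of indices $j\in\{0,\dots,m\}$ that are equal modulo $3$, so that their windows are disjoint. If intervals are cut out of the chain, the Hamiltonian of the remainder is at least $E_0$, because its ground state with those intervals empty is a trial state for $K$. Cutting out $(x,x']$ for each $j$, and averaging over $x\in I_j$ and $x'\in I_{j+1}$, gives
\[
K-E_0\ge\sum_j\big[\kappa D_j-\epsilon-2N_j/L_0\big].
\]
Cutting out the whole windows gives
\[
K-E_0\ge\sum_j\big[c(N_j-4\eta L_0-3)-\epsilon-4\big].
\]
We add these inequalities with weights $1/2$ and $\alpha$. Since $K-E_0\ge0$, the result is
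\begin{equation}
K-E_0\ge\sum_j\Big[\frac\kappa2D_j+\frac{400}{L_0}N_j-\frac1T\Big].
\label{local}
\end{equation}

In the occupation basis, ordered first by spin and then by site, all off-diagonal elements of $K$ are $0$ or $-t_\sigma$. If some ground state had a component with $Q\ne0$, there would be a normalized ground state $\psi\ge0$ with a definite $Q\ne0$. Expanding $\langle\psi|e^{-kT(K-E_0)}|\psi\rangle=1$ in the hopping then defines a probability measure on world lines of duration $kT$.

We divide space-time into $(m+1)\times k$ cells, labeled by $j$ and by a time slab of duration $T$. For each cell let $F$ be the time average of $D_j$, plus $1/L_0$ times the number of hops across bonds $x\in I_j\cup I_{j+1}$. Call the cell \textsl{bad} if $F>1/10$, and \textsl{good} otherwise.

Inserting a factor $e^{100F}$ in the expansion adds to $K$, during that slab, the operator
\[
-\frac\kappa2D_j+(e^{100/L_0}-1)\sum_xV_x\ge-\frac\kappa2D_j-\frac{400}{L_0}N_j .
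\]
Consider $u$ cells whose indices $j$ are equal modulo $3$. Bounding the norm of the propagator of each slab by Eq.~\eqref{local}, we get $\langle\exp(100\sum F)\rangle\le e^u$. These cells are therefore all bad with probability at most $e^{-9u}$. Any set of $u$ cells contains at least $u/3$ from one residue class, so it is entirely bad with probability at most $e^{-3u}$.

In a good cell there is an instant at which $D_j\le1/10$. At that instant $X_j$ and $X_{j+1}$ lie within $1/5$ of a common integer. A hop changes them by at most $2/L_0$, so they stay within $2/5$ of this integer throughout the slab. Good cells that share a side or a corner thus carry the same integer. This integer is $0$ for $j=0$ and $Q$ for $j=m$.

As $Q\ne0$, no chain of good cells joins the two ends of the system. Every history must then contain a self-avoiding path of $k$ bad cells, connected through their sides and starting in the first slab. The probability of such a path is at most $(m+1)(4e^{-3})^k$, which is less than $1$ for large $k$. This contradiction proves Eq.~\eqref{gap}.

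We now apply this to the $K^0$ constructed above. Its chemical potentials obey $\mu^0_\up+2\mu^0_\down=-1/2$, the energy of the trimer. Let $t$ and $|U+1|$ be at most $\delta_0=\delta/40$. In a sector with $Q=0$ they change $H$ by at most $9\delta_0N_\up$ in norm.

The convex function $f(n)=\mathcal E(n,2n)+n/2$ then satisfies $|f(n)|\le\delta n/4$ for $n\le2n_0$, with some $n_0>0$. The lower bound follows from $K^0\ge0$, and the upper bound from a trial state of distant trimers. For $0<n\le n_0$, convexity puts any subgradient $\lambda$ of $f$ at $n$ in $[-\delta/4,3\delta/4]$.

Choose $\mu_\up=\mu_\up^0+\lambda$ and $\mu_\down=\mu_\down^0$. The point $(n,2n)$ minimizes $\mathcal E-\mu_\up n_\up-\mu_\down n_\down$ on the commensurate line. By Eq.~\eqref{gap} it is also a global minimum, and
\[
\mathcal E(n,2n+x)\ge\mathcal E(n,2n)+\mu_\down x+h|x| .
\]
Hence $\Delta_\mathrm{tr}(n)\ge2h$. This proves (i) and the first part of (ii), with $\Delta_0=2h$.

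\noindent\textit{Correlation functions.---} Let $O_x$ be $c_{x\down}c_{x\up}$ or $c_{x\sigma}$. Each of these operators changes $Q$. In a ground state of $K$, consider $C(u)=\langle[O_x^\dagger(u),O_y]_\mp\rangle$ at real time $u$, with the anticommutator for $c_{x\sigma}$. By Eq.~\eqref{gap}, $C$ contains only frequencies $|\omega|\ge h$, however small the excitation energies at $Q=0$ may be.

This is all that the method of Hastings and Koma \cite{HK} requires. Their Gaussian filter gives
\[
\frac i{2\pi}\int\frac{e^{-\zeta u^2}C(u)}{u+i0}\,du=\langle O_x^\dagger O_y\rangle+O(e^{-h^2/4\zeta}).
\]
The Lieb-Robinson bound \cite{HK} reads $|C(u)|\le\mathrm{const}\times e^{-d}(e^{v|u|}-1)$, where $d=|x-y|\ge1$ and $v$ is independent of $L$. Splitting the integral at $|u|=d/2v$ and taking $\zeta=hv/d$, we obtain
\begin{equation}
|\langle O_x^\dagger O_y\rangle|\le\mathrm{const}\times e^{-d\min(1/3,\,h/4v)} .
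\end{equation}
This completes (ii). In particular, it rules out the algebraic pair correlations of a Fulde-Ferrell-Larkin-Ovchinnikov state.

These ground states are indeed made of trimers. From $\langle K\rangle\le0$ we get $\langle K^0\rangle\le O(\delta)\langle N_\down\rangle$. By Eq.~\eqref{main}, all but a fraction $O(\delta/c_R)$ of the heavy atoms then belong to dominoes at least $R$ sites from any other heavy atom.

\noindent\textit{Phase diagram.---} We finally determine the width of the trimer phase where it meets the vacuum. At $t=0$, $U=-1$, let $E(p,q)$ be the lowest energy of $p$ light and $q$ heavy atoms on the infinite lattice, and put $W_{pq}=E(p,q)-pE(1,2)$.

On the line $\mu_\up+2\mu_\down=E(1,2)$, the bottom of $K$ in the sector $(p,q)$ is $W_{pq}-\mu_\down(q-2p)$. Hence $K\ge0$ on a segment of this line, along which $\mu_\down$ varies by
\begin{equation}
\Gamma=\inf_{q>2p}\frac{W_{pq}}{q-2p}-\sup_{q<2p}\frac{W_{pq}}{q-2p}.
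\label{Gamma}
\end{equation}
Equation~\eqref{AB} shows that $\Gamma\ge2\kappa>0$.

At the midpoint of the segment, $K\ge\Gamma|Q|/2$. This $K$ is a convex combination, with positive weight on $K^0$, of $K^0$ and a nonnegative operator. It therefore obeys Eq.~\eqref{AB} with $\kappa=\Gamma/2$. Repeating the proof of (i) for every $h<\Gamma/2$ gives $\liminf\Delta_\mathrm{tr}\ge\Gamma$ as $(t,U,n)\to(0,-1,0)$.

For the converse, fix $(p,q)$ and $x=1/(p+1)$. A trial state of distant trimers and $(p,q)$ clusters gives, in the same limit,
\[
\mathcal E\big(n,2n+xn(q-2p)\big)\le n\,[E(1,2)+xW_{pq}+o(1)],
\]
while $\mathcal E(n,2n)\ge n[E(1,2)-o(1)]$. One-sided derivatives of a convex function are bounded by the slopes of its chords. Optimizing over $(p,q)$ on each side yields $\limsup\Delta_\mathrm{tr}\le\Gamma$, so $\Delta_\mathrm{tr}\to\Gamma$.

Keeping only the clusters $(0,1)$ and $(1,1)$ in Eq.~\eqref{Gamma} would give the binding energy $E(1,1)-E(1,2)=5/2-\sqrt5$. That is the identification of the dilute limit made in Ref.~\cite{OBJ}. However, other clusters do better. Three adjacent heavy atoms bind a light one with energy $z+1/z-2=0.6589\ldots$, where $z^3+2z=1$. Thus $W_{13}<-0.158$. A free light atom has $W_{10}=1/2$. These two terms give $\Gamma<0.25-0.158=0.092$, which completes (iii).

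\noindent\textit{Relevance for experiments.---} The binding energy probed by rf spectroscopy is the cost of splitting a trimer into a pair and an atom. The stability of the gas is set by a different energy, because trimers can also exchange atoms. For instance, three trimers can turn into two tetramers and a free light atom. In our regime the binding energy overestimates the range of chemical potentials with $n_\down=2n_\up$ by a factor larger than $2.8$.

The proof has limits. The constants $\delta_0$ and $n_0$ are small and have not been optimized, and the result does not extend to the values $t=0.3$, $U=-2,-4$ simulated in Ref.~\cite{OBJ}. By convexity, $\mathcal E(n,2n)$ is differentiable at all but countably many $n$, so there is generically no gap for adding a whole trimer. We have not, however, derived Luttinger exponents for this mode. Nor have we excluded that a given $n$ is realized by the coexistence of two densities on the commensurate line.

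\textit{Concluding}, we have proved that the asymmetric Hubbard chain has a dilute trimer phase, with a finite gap and exponentially decaying pair correlations. The dilute limit of the gap is fixed by the competition among all few-body clusters and lies well below the trimer binding energy. Since Eq.~\eqref{gap} rests only on Eq.~\eqref{AB}, verifying these two inequalities at other couplings would establish the gap there as well.

\end{document}
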